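\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Toric Fano manifolds of maximal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest anticanonical degree of a $d$-dimensional toric Fano manifold of Picard number $\rho$, when $d$ is large compared with $\rho$. It is attained only by certain explicit towers of projective bundles, and its $d$-th root is asymptotic to $d^\rho/((\rho-1)!\,(e\log d)^{\rho-1})$. This closes the gap between the upper and lower bounds of Debarre. We obtain similar asymptotics for the number of anticanonical sections and for the dimension of the automorphism group. If the Picard number is unrestricted, the largest degree is $\exp(\Theta(d^2))$.
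\end{abstract}

\section*{Introduction}

The degree $(-K_X)^d$ of a complex Fano manifold $X$ is bounded in terms of its dimension $d$. This is due to Batyrev \cite{Bat82} for toric manifolds and to Koll\'ar, Miyaoka and Mori \cite{KMM92} in general. To compare different dimensions one uses the normalised degree
\[\delta(X) := \big((-K_X)^d\big)^{1/d}.\]
Projective space has $\delta = d+1$. Batyrev noticed that the bundle $\P(\O\oplus\O(d-1))$ over $\P^{d-1}$ has a larger degree in high dimensions.

Optimal bounds are known for two classes of toric Fano varieties. In the presence of a K\"ahler--Einstein metric one has $\delta(X)\le d+1$, by Berman and Berndtsson \cite{BB17}. If canonical singularities are allowed, the optimal bound is doubly exponential in $d$, by Balletti, Kasprzyk and Nill \cite{BKN22}. Here we consider the class of all toric Fano manifolds. Let $\delta(d,\rho)$ be the maximum of $\delta(X)$ over those of dimension $d$ and Picard number $\rho$. The best estimates known to us are the following (see \cite{Deb03} and \cite[Ch.~5]{Deb01}):

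\begin{theorem*}[Debarre]
For $\rho\ge 2$ one has $\delta(d,\rho)^d\le d!\,d^{\rho d}$. For every $\rho$ there is $c_\rho>0$ such that $\delta(d,\rho)\ge c_\rho\,d^\rho/(\log d)^{\rho-1}$ for large $d$.
\end{theorem*}

For fixed $\rho$ the two estimates for $\delta(d,\rho)$ differ by a factor of order $d(\log d)^{\rho-1}$. The lower one comes from iterating Batyrev's construction. This gives a toric Fano manifold $X(k_1,\ldots,k_\rho)$ for any positive integers $k_1,\ldots,k_\rho$ with sum $d$ (Example \ref{chain}). Our main result says that nothing else can compete with these manifolds (see Theorem \ref{dichotomy}):

\begin{theorem*}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $\rho$ with $\delta(X)>2\rho^3(d+1)^{\rho-1}$.

Then $X$ is a tower of projective bundles. If $k_1,\ldots,k_\rho$ are the dimensions of the fibres, then $\delta(X)\le\delta(X(k_1,\ldots,k_\rho))$, with equality only for $X\cong X(k_1,\ldots,k_\rho)$.
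\end{theorem*}

Optimising the fibre dimensions gives the growth of $\delta(d,\rho)$ together with its constant (see Theorem \ref{asymp}):

\begin{theorem*}
Let $d\to\infty$, with $\rho$ fixed or more generally $\rho=o(\log d/\log\log d)$. Then
\[\delta(d,\rho)\sim\frac{d^\rho}{(\rho-1)!\,(e\log d)^{\rho-1}},\]
and for large $d$ every manifold attaining the maximum is some $X(k_1,\ldots,k_\rho)$.
\end{theorem*}

The same method counts anticanonical sections and Demazure roots. For instance, for $\rho\ge3$ the $d$-th root of the largest dimension of $\Aut(X)$ is asymptotic to
\[\frac{e\,d^{\rho-2}}{(\rho-2)!\,(e\log d)^{\rho-2}}.\]

For larger Picard numbers we find the order of the logarithm of the degree. Debarre's theorem and Casagrande's inequality $\rho\le 2d$ \cite{Cas06} bound it by $O(d^2\log d)$, and the factor $\log d$ turns out to be unnecessary (see Theorem \ref{general}):

\begin{theorem*}
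If $\rho=o(d)$, then $\log\delta(d,\rho)\sim\rho\log(d/\rho)$.

For $d\ge3$ the largest degree of a $d$-dimensional toric Fano manifold lies between $3^{d^2/6}$ and $(2d)^d(27/4)^{d^2}$.
\end{theorem*}

We do not determine the optimal base in the last statement.

The first section collects standard facts. The second compares a Fano projective bundle with its base and describes the examples. The third contains the key estimate: if $X$ is not a projective bundle, then a whole factor $d$ is lost in $\delta(X)$. The fourth section proves the main result, and the fifth derives the asymptotic formulas. The last section treats arbitrary Picard numbers by means of the Euler characteristic.

\section{Notation and basic facts}

We work over the complex numbers. General references are \cite{Oda88} and \cite{CLS11}. Logarithms are natural, $0\in\N$, and $|z|$ is the sum of the entries of a vector $z$ with non-negative entries.

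Let $X$ be a smooth projective toric variety of dimension $d\ge1$ and Picard number $\rho$, with dual lattices $N$ and $M$. Its fan has $r=d+\rho$ rays, with primitive generators $v_1,\ldots,v_r$ and invariant prime divisors $D_1,\ldots,D_r$. We have $-K_X=D_1+\cdots+D_r$.

For a divisor $D=\sum b_iD_i$ we put $y_i(m):=b_i+\pro{m}{v_i}$ and
\[P_D:=\{m\in M_\R : y_i(m)\ge0 \text{ for all } i\}.\]
Then $h^0(D)$ is the number of lattice points of $P_D$. If $D$ is nef, then $D^d=d!\vol(P_D)$, and $D$ is linearly equivalent to an effective invariant divisor.

The generators of a maximal cone are a basis of $N$. So the corresponding $d$ functions $y_i$ are affine lattice coordinates on $M$, and we get:

\begin{lemma}\label{simplex}
Let $\mu\in\N$, and assume $y_1+\cdots+y_r\le\mu$ on $P_D$. Then
\[d!\vol(P_D)\le\mu^d,\qquad h^0(D)\le\binom{\mu+d}{d}.\]
\end{lemma}

The non-zero lattice points of $P_{D_i}$ are the Demazure roots belonging to $v_i$. Hence by \cite{Dem70} or \cite[\S4]{Cox95} we have $\dim\Aut(X)=d+\sum_i(h^0(D_i)-1)$, and in particular
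\begin{equation}\label{aut}
\max_i h^0(D_i)\;\le\;\dim\Aut(X)\;\le\; r\max_i h^0(D_i).
\end{equation}

A {\em relation} is a vector $c\in\R^r$ with $\sum c_iv_i=0$. Relations are the same as real numerical classes of $1$-cycles, where $D_i\cdot c=c_i$. A {\em primitive collection} is a minimal set $S$ of indices whose generators do not span a cone of the fan. It has at most $d+1$ elements. Expressing $\sum_{i\in S}v_i$ in the smallest cone containing it gives the {\em primitive relation}
\[\sum_{i\in S}v_i-\sum_{w\notin S}a_wv_w=0,\qquad a_w\in\N.\]
Primitive relations generate the Mori cone \cite{Bat91}. Those spanning extremal rays are called {\em extremal relations}. If $X$ is Fano, then $\sum a_w\le\#S-1$. So in this case every primitive relation $c$ is integral and satisfies
\begin{equation}\label{size}
c_i\le1 \text{ for all } i,\qquad \sum_i c_i\le d+1,\qquad \sum_i c_i^2\le(d+1)^2.
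\end{equation}

\begin{definition}
$X$ is a {\em $\P^k$-bundle} over a smooth projective toric variety $B$, possibly a point, if $k\ge1$ and $X=\P(E)$ with $E=\O(N_0)\oplus\cdots\oplus\O(N_k)$ for divisors $N_u$ on $B$. If $X$ has no such structure, we call it {\em bundle-free}.
\end{definition}

Our convention is that the tautological class $\xi$ satisfies $H^0(X,t\xi)=H^0(B,\Sym^tE)$. Pull-backs are omitted from the notation. The invariant prime divisors of $X$ are the preimages of those of $B$, together with $k+1$ divisors of classes $\xi-N_u$. The generators of the latter have sum zero and span the kernel of the projection of lattices. A set of generators spans a cone if and only if it omits one of these $k+1$ and its other members span a cone of the fan of $B$.

We need the following consequence of toric Mori theory, see \cite[\S2]{Rei83}, \cite[\S4]{Bat91} and \cite[\S2]{Cas03}.

\begin{proposition}\label{mori}
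If some extremal relation has no negative entry, then $X$ is a $\P^k$-bundle for some $k\ge1$.
\end{proposition}

\section{Towers of projective bundles}

{\em In this section $X$ is a toric Fano manifold of dimension $d$.}

It is well known that the base of a Fano projective bundle is again Fano. We need a quantitative form of this fact.

\begin{proposition}\label{bundle}
Let $X$ be a $\P^k$-bundle over $B$, where $\dim B\ge1$. Then $B$ is Fano, and
\begin{enumerate}
\item $(-K_X)^d\le(k+1)^d\,(-K_B)^{d-k}$,
\item $h^0(-tK_X)\le\binom{t(k+1)+k}{k}\,h^0(-t(k+1)K_B)$ for $t\in\N$,
\item $h^0(D_i)\le(k+1)\,h^0(-K_B)$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $-K_X=(k+1)\xi+A$ with $A:=-K_B-\sum N_u$. Restricting $-K_X$ to the sections given by the summands of $E$ shows that the divisors $L_u:=A+(k+1)N_u$ are ample. Since
\[L_0+\cdots+L_k=-(k+1)K_B,\]
$B$ is Fano.

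1. The projective bundle formula gives
\[(-K_X)^d=(k+1)^k\sum_{|\alpha|=d-k}L_0^{\alpha_0}\cdots L_k^{\alpha_k}\le(k+1)^k(L_0+\cdots+L_k)^{d-k}.\]

2. $H^0(-tK_X)$ is the direct sum of the spaces $H^0(B,L_z)$ for $z\in\N^{k+1}$ with $|z|=t(k+1)$, where
\[L_z:=tA+\sum_u z_uN_u=\sum_u\frac{z_u}{k+1}L_u.\]
The integral divisor $-t(k+1)K_B-L_z=\sum_u(t-\frac{z_u}{k+1})L_u$ is nef, so it has a non-zero section. Hence $h^0(L_z)\le h^0(-t(k+1)K_B)$.

3. An invariant prime divisor of $B$ has at most $h^0(-K_B)$ sections, and the same holds for its preimage. For the other divisors we use $h^0(\xi-N_u)=\sum_{u'}h^0(N_{u'}-N_u)$. Each summand is at most $h^0(-K_B)$, because
\[-K_B-(N_{u'}-N_u)=\frac{1}{k+1}(L_0+\cdots+L_k-L_{u'}+L_u)\]
is nef.
\end{proof}

\begin{definition}
$X$ is a {\em tower of type} $(k_1,\ldots,k_\rho)$, if there are maps
\[X=X_1\to X_2\to\cdots\to X_\rho=\P^{k_\rho}\]
such that $X_j$ is a $\P^{k_j}$-bundle over $X_{j+1}$ for $j<\rho$. We write $d_j:=\dim X_j=k_j+\cdots+k_\rho$.
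\end{definition}

Towers are also known as generalised Bott manifolds. The next construction is the one behind the examples of Batyrev and Debarre.

\begin{example}\label{chain}
Let $k_1,\ldots,k_\rho$ be positive integers with sum $d$. Let $X_\rho:=\P^{k_\rho}$, with hyperplane class $\xi_\rho$. For $j<\rho$ let
\[X_j:=\P\big(\O^{\oplus k_j}\oplus\O(k_{j+1}\xi_{j+1})\big)\to X_{j+1},\]
with tautological class $\xi_j$. We put $X(k_1,\ldots,k_\rho):=X_1$.

By descending induction $\xi_j$ is nef, $H_j:=\xi_j+\cdots+\xi_\rho$ is ample, and $-K_{X_j}=k_j\xi_j+H_j$. So $X(k_1,\ldots,k_\rho)$ is Fano, of dimension $d$ and Picard number $\rho$.

Let $S_j$ be the set of the $k_j+1$ indices added at step $j$. For $j<\rho$, one index $u_j\in S_j$ has divisor class $\xi_j-k_{j+1}\xi_{j+1}$. All other indices in $S_j$ have class $\xi_j$. The relations dual to the basis $\xi_1,\ldots,\xi_\rho$ are therefore
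\begin{equation}\label{chainrel}
\sum_{i\in S_1}v_i=0,\qquad \sum_{i\in S_j}v_i=k_j\,v_{u_{j-1}}\quad(2\le j\le\rho).
\end{equation}
\end{example}

\begin{proposition}\label{lower}
Let $X=X(k_1,\ldots,k_\rho)$ and $\Pi:=\prod_j k_j^{d_j}$. Then
\[(-K_X)^d\ge\Pi,\qquad h^0(-K_X)\ge\frac{\Pi}{d!},\qquad \dim\Aut X(1,k_1,\ldots,k_\rho)\ge\frac{\Pi}{d!}.\]
\end{proposition}

\begin{proof}
Decomposing the symmetric powers step by step, we see that $h^0(tk_1\xi_1)$ is the number of points $(z_1,\ldots,z_\rho)$ with $z_j\in\N^{k_j}$ and
\[\frac{|z_1|}{k_1}+\frac{|z_2|}{k_1k_2}+\cdots+\frac{|z_\rho|}{k_1\cdots k_\rho}\le t.\]
The unit cubes $z+[0,1]^d$ at these points cover the simplex defined by the same inequality in $\R^d_{\ge0}$. Its volume is $t^d\Pi/d!$. Since $H_1$ is nef, we get
\[h^0(-tK_X)\ge h^0(tk_1\xi_1)\ge t^d\,\Pi/d!.\]
Letting $t\to\infty$ gives the first claim, and $t=1$ gives the second.

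Finally, $X(1,k_1,\ldots,k_\rho)$ is the bundle $\P(\O\oplus\O(k_1\xi_1))$ over $X$. Its tautological class contains an invariant prime divisor and has more than $h^0(k_1\xi_1)$ sections. Now apply (\ref{aut}).
\end{proof}

\section{Manifolds without a bundle structure}

{\em In this section $X$ is a toric Fano manifold of dimension $d$ and Picard number $\rho$.}

A relation with positive entries confines every polytope $P_D$ to a simplex. We build such a relation from extremal relations and estimate the coefficients by Cramer's rule. If $X$ is bundle-free, then the extremal relation with the largest coefficient has a negative entry, which the others have to compensate. This saves a factor $d$.

\begin{proposition}\label{key}
Let $X$ be bundle-free, and put $q:=2\rho^3(d+1)^{\rho-2}$. Then $\rho\ge2$, and there is a relation $p$ with
\[1\le p_i\le q \text{ for all } i,\qquad \sum_i p_i\le(d+1)q.\]
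\end{proposition}

\begin{proof}
The fan is complete, so there is a relation with all entries at least $1$. It has non-negative intersection with effective invariant divisors, hence with nef divisors. So it lies in the Mori cone. By Carath\'eodory's theorem it is a non-negative combination of extremal relations $c^1,\ldots,c^{n}$ with $n\le\rho$. Thus the polyhedron
\[\Big\{\lambda\in\R_{\ge0}^{n} : \sum_j\lambda_jc^j_i\ge1 \text{ for } i=1,\ldots,r\Big\}\]
is not empty. It contains no line, so it has a vertex $\lambda$. Put $p:=\sum_j\lambda_jc^j$.

After renumbering, the non-zero coordinates of $\lambda$ are $\lambda_1\ge\cdots\ge\lambda_m>0$. Since $\lambda$ is a vertex, the matrix with columns $c^1,\ldots,c^m$ has an invertible $m\times m$ submatrix $C$ with
\[C\,(\lambda_1,\ldots,\lambda_m)^T=(1,\ldots,1)^T.\]

All entries of the $c^j$ are at most $1$. Therefore
\begin{equation}\label{row}
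1\le p_i\le c_i^1\lambda_1+\lambda_2+\cdots+\lambda_m\qquad\text{for all } i.
\end{equation}
This has two consequences. First, $c^1_i>-(m-1)$ for all $i$, so the first column of $C$ has Euclidean norm at most $m^{3/2}$. Second, $c^1$ has a negative entry by Proposition \ref{mori}, and for this entry (\ref{row}) gives
\[\lambda_1<\lambda_2+\cdots+\lambda_m.\]
In particular $\rho\ge m\ge2$.

Let $2\le j\le m$. As $C$ is integral, $\lambda_j$ is at most the absolute value of the determinant obtained by replacing the $j$-th column of $C$ with $(1,\ldots,1)^T$. In this determinant the $j$-th column has norm $m^{1/2}$ and the first has norm at most $m^{3/2}$. The other $m-2$ columns have norm at most $d+1$ by (\ref{size}). Hadamard's inequality gives $\lambda_j\le m^2(d+1)^{m-2}$. Hence
\[\lambda_1+\cdots+\lambda_m<2(\lambda_2+\cdots+\lambda_m)\le q.\]
The upper bounds on $p_i$ and on $\sum p_i$ now follow from (\ref{size}).
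\end{proof}

\begin{corollary}\label{free}
Let $X$ be bundle-free, and let $q$ be as above. Then for all $t\in\N$ and all $i$
\[\delta(X)\le(d+1)q,\qquad h^0(-tK_X)\le\binom{tq(d+1)+d}{d},\qquad h^0(D_i)\le\binom{q+d}{d}.\]
\end{corollary}

\begin{proof}
On $P_D$ we have $\sum y_i\le\sum p_iy_i=D\cdot p$. Apply Lemma \ref{simplex}.
\end{proof}

The first two inequalities also hold for $X=\P^d$ with $q=1$. Combining them with Proposition \ref{bundle} we obtain estimates for every $X$.

\begin{proposition}\label{alternative}
At least one of the following statements holds.
\begin{enumerate}
\item $X$ is a tower of some type $(k_1,\ldots,k_\rho)$, and
\[(-K_X)^d\le\prod_{j=1}^\rho(k_j+1)^{d_j},\qquad
h^0(-K_X)\le e^{d+\rho}\,2^{k_1}\prod_{j=1}^{\rho-1}(k_j+2)^{d_{j+1}}.\]
\item $\rho\ge2$, and
\[\delta(X)\le2\rho^3(d+1)^{\rho-1},\qquad h^0(-K_X)\le\big(30\rho^3(d+1)^{\rho-2}\big)^d.\]
\end{enumerate}
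\end{proposition}

\begin{proof}
Pass repeatedly to the base of a bundle structure. We get Fano manifolds $X=X_1\to\cdots\to X_m$, where $X_j$ is a $\P^{k_j}$-bundle over $X_{j+1}$ for $j<m$, and $X_m$ is a projective space or is bundle-free. Put $d_j:=\dim X_j$ and $k_m:=d_m\ge1$. The Picard number of $X_m$ is $\rho-m+1$.

If $X_m$ is a projective space, let $q:=1$. Otherwise let $q$ be the number attached to $X_m$ in Proposition \ref{key}, so that $q\le2\rho^3(d+1)^{\rho-m-1}$. Define
\[t_j:=\prod_{l<j}(k_l+1)\quad(j<m),\qquad t_m:=q\prod_{l<m}(k_l+1).\]
Proposition \ref{bundle} and Corollary \ref{free} give
\[(-K_X)^d\le q^{k_m}\prod_{j=1}^m(k_j+1)^{d_j},\]
\[h^0(-K_X)\le\prod_{j=1}^m\binom{t_j(k_j+1)+k_j}{k_j}\le e^{d+m}\prod_{j=1}^m(t_j+1)^{k_j}.\]
In the last step we used $\binom nk\le(en/k)^k$ and $(1+1/k)^k\le e$.

If $X_m$ is a projective space, then $m=\rho$ and $X$ is a tower. We have $t_1+1=2$, and $t_j+1\le\prod_{l<j}(k_l+2)$ for $j\ge2$. This gives the first statement.

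Otherwise $\delta(X)\le(d+1)^mq\le2\rho^3(d+1)^{\rho-1}$, and every $t_j$ is at most $2\rho^3(d+1)^{\rho-2}$. As $m\le d$ and $4e^2<30$, the second statement holds.
\end{proof}

\section{Toric Fano manifolds of large degree}

We can now prove the main result.

\begin{theorem}\label{dichotomy}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $\rho$ with
\[\delta(X)>2\rho^3(d+1)^{\rho-1}.\]
Then $X$ is a tower of some type $(k_1,\ldots,k_\rho)$, and $\delta(X)\le\delta(X(k_1,\ldots,k_\rho))$. Equality holds if and only if $X\cong X(k_1,\ldots,k_\rho)$.
\end{theorem}

We first write the degree of a Fano tower as a function of its twisting parameters.

Let $X$ be a Fano tower of type $(k_1,\ldots,k_\rho)$. By the description of bundles in Section 1, its primitive collections $S_1,\ldots,S_\rho$ partition $\{1,\ldots,r\}$, and $\#S_j=k_j+1$. Put $I_j:=S_1\cup\cdots\cup S_{j-1}$. The generators indexed by $I_j$ form the fan of the fibre of $X\to X_j$. The support of this fan is a linear subspace containing $\sum_{i\in S_j}v_i$. So the primitive relations are
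\[\sum_{i\in S_j}v_i=\sum_{w\in I_j}a_{jw}v_w.\]
Since $X$ is Fano, $a_j=(a_{jw})_w$ is a lattice point of the simplex
\[A_j:=\{a\in\R_{\ge0}^{I_j} : |a|\le k_j\}.\]
These $\rho$ relations are linearly independent, so they span all relations. Hence the functions $y_i$ identify $P_{-K_X}$ with the set of $y\in\R^r_{\ge0}$ such that
\begin{equation}\label{sj}
\sum_{i\in S_j}y_i=s_j:=k_j+1-|a_j|+\sum_{w\in I_j}a_{jw}y_w\qquad(1\le j\le\rho).
\end{equation}

These equations define a polytope for every $a\in A_1\times\cdots\times A_\rho$. Let $V(a)$ be its volume in the $d$ coordinates that remain after omitting one index from each $S_j$. For the parameters of $X$ we have $(-K_X)^d=d!\,V(a)$.

\begin{lemma}\label{convex}
Let $a\in A_1\times\cdots\times A_\rho$, and assume that $a_j$ is a lattice point but not a vertex of $A_j$. Then replacing $a_j$ by a suitable vertex of $A_j$ strictly increases $V(a)$.
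\end{lemma}

\begin{proof}
The assumption forces $k_j\ge2$. For $i\in S_l$ write $y_i=s_l\theta_i$, where $(\theta_i)_{i\in S_l}$ runs through the standard simplex. The Jacobian of this substitution is block triangular, so
\[V(a)=\int s_1^{k_1}\cdots s_\rho^{k_\rho}\,d\theta.\]
Here the $s_l\ge1$ are determined recursively from $\theta$ by (\ref{sj}).

Fix $\theta$ and all $a_l$ with $l\ne j$. Then $s_1,\ldots,s_{j-1}$ do not depend on $a_j$, and $s_j$ is an affine function of $a_j$. For $l>j$ we have $s_l=\alpha_l+\beta_ls_j$, where $\alpha_l>0$ and $\beta_l\ge0$ do not depend on $a_j$. So the integrand is a polynomial in $s_j$ with non-negative coefficients and of degree at least $k_j\ge2$. It is therefore strictly convex in $s_j$.

At the vertices $0$ and $k_je_w$ of $A_j$, the value of $s_j$ is $k_j+1$ and $1+k_jy_w$ respectively. These are pairwise different polynomials in $\theta$, so their values are pairwise different for almost all $\theta$. Write $a_j$ as a convex combination of the vertices. By Jensen's inequality $V(a)$ is strictly smaller than the same combination of the volumes at the vertices.
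\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Proposition \ref{alternative}, $X$ is a tower. Let $a$ be its parameters. Applying Lemma \ref{convex} for $j=2,\ldots,\rho$, we find vertices $a_j'$ of $A_j$ with $V(a)\le V(a')$, and with equality only if $a=a'$.

If $a_j'=k_je_w$ with $w\in S_l$, we call $l$ the parent of $j$. Then $l<j$, and on the polytope of $a'$ we have
\[s_j=1+k_jy_w\le(d+1)s_l.\]
If $a_j'=0$, then $j$ has no parent and $s_j\le d+1$.

Suppose that some $j\ge2$ does not have parent $j-1$. Then every chain of successive parents has at most $\rho-1$ members. So all $s_j$ are at most $(d+1)^{\rho-1}$, and $\sum y_i\le\rho(d+1)^{\rho-1}$ on the polytope of $a'$. This gives
\[\delta(X)\le\big(d!\,V(a')\big)^{1/d}\le\rho(d+1)^{\rho-1},\]
contrary to the assumption.

So every $j\ge2$ has parent $j-1$. Up to renumbering within the sets $S_j$, the relations given by $a'$ are those in (\ref{chainrel}). Hence $d!\,V(a')$ is the degree of $X(k_1,\ldots,k_\rho)$. In case of equality $a=a'$, so both manifolds have the same space $R$ of relations. They are then isomorphic, because $N=\Z^r/(R\cap\Z^r)$ and the fan of a toric Fano manifold is spanned by the faces of $\conv(v_1,\ldots,v_r)$.
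\end{proof}

\section{Asymptotics for small Picard number}

{\em In this section $d\to\infty$, and $\rho=\rho(d)$ satisfies $\rho=o(\log d/\log\log d)$.}

Among the toric Fano manifolds of dimension $d$ and Picard number $\rho$, let $h(d,\rho)$ be the maximum of $h^0(-K_X)^{1/d}$, and let $g(d,\rho)$ be the maximum of $(\dim\Aut(X))^{1/d}$. We abbreviate
\[x_\rho(d):=\frac{1}{(\rho-1)!}\Big(\frac{d}{e\log d}\Big)^{\rho-1}.\]

\begin{theorem}\label{asymp}
\begin{enumerate}
\item[]
\item $\delta(d,\rho)\sim d\,x_\rho(d)$. For large $d$, every manifold attaining $\delta(d,\rho)$ is isomorphic to some $X(k_1,\ldots,k_\rho)$.
\item If $\rho\ge2$, then $h(d,\rho)\sim e\,x_\rho(d)$.
\item If $\rho\ge3$, then $g(d,\rho)\sim e\,x_{\rho-1}(d)$.
\end{enumerate}
\end{theorem}

The proof rests on two elementary lemmas, which optimise the fibre dimensions. In both of them $s:=\rho-1\ge1$, $L:=\log d$ and $\kappa_l:=k_1+\cdots+k_l$. Note that
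\[\sum_{l=1}^s\kappa_l=\sum_{l=1}^s(s+1-l)k_l,\qquad \frac{s\log L}{L}\to0.\]

\begin{lemma}\label{optup}
Uniformly for positive integers $k_1,\ldots,k_s$ with $\kappa_s\le d$,
\[G:=k_1+\sum_{l=1}^s(d-\kappa_l)\log(k_l+2)\;\le\; d\log x_\rho(d)+o(d).\]
\end{lemma}

\begin{proof}
Put $T:=L-3\log L$, which exceeds $1$ for large $d$. Put $u_l:=\max(k_l+2,\,d/L^3)$, so that $\log u_l\ge T$. Then
\[(d-\kappa_l)\log(k_l+2)\le(d-\kappa_l)\log u_l\le d\log u_l-T\kappa_l.\]
We also have $k_1\le\sum\kappa_l$ and $k_l\ge u_l-2-d/L^3$. Therefore
\[G\le\sum_{l=1}^s\Big(d\log u_l-(T-1)(s+1-l)u_l\Big)+Ls^2\Big(2+\frac{d}{L^3}\Big).\]
The last term is $o(d)$. For $c>0$ the maximum of $d\log u-cu$ over $u>0$ is $d\log(d/(ec))$. So the sum is at most
\[d\Big(s\log\frac{d}{e(T-1)}-\log s!\Big)=d\log x_\rho(d)+ds\log\frac{L}{T-1}.\]
Finally, $s\log(L/(T-1))=O(s\log L/L)=o(1)$.
\end{proof}

\begin{lemma}\label{optlow}
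Let $k_l:=\lfloor d/((s+1-l)L)\rfloor$ for $1\le l\le s$, and let $k_\rho:=d-\kappa_s$. For large $d$ these integers are positive, and $\Pi:=\prod_jk_j^{d_j}$ satisfies
\[\Pi^{1/d}\ge(1-o(1))\,d\,x_\rho(d).\]
\end{lemma}

\begin{proof}
We have $\kappa_s\le\sum\kappa_l\le sd/L=o(d)$. For large $d$ we also have $k_l\ge d/(2sL)$ for $l\le s$. This gives positivity. Now write
\[\log\Pi=\sum_{l=1}^s(d-\kappa_l)\log k_l+\sum_{j=1}^\rho k_j\log k_j.\]
Rounding down changes $\sum_{l\le s}\log k_l$ by $O(s^2L/d)=o(1)$. As $\log k_l\le L$, the first sum is at least
\[d\sum_{l=1}^s\log k_l-L\sum_{l=1}^s\kappa_l\ge d\Big(s\log\frac dL-\log s!-o(1)\Big)-sd=d\log x_\rho(d)-o(d).\]
The second sum equals $d\log d-\sum_jk_j\log(d/k_j)$. Here the terms with $j\le s$ add up to at most $\kappa_s\log(2sL)=o(d)$. The term with $j=\rho$ is at most $d-k_\rho=o(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
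For $\rho=1$ the only manifold is $\P^d$, so let $\rho\ge2$. The assumption on $\rho$ gives $(e\rho\log d)^\rho=d^{o(1)}$. Hence
\begin{equation}\label{negl}
\rho^3(d+1)^{\rho-2}\le d^{-1+o(1)}\,x_\rho(d).
\end{equation}

1. The lower bound follows from Proposition \ref{lower} and Lemma \ref{optlow}. By (\ref{negl}) it exceeds $2\rho^3(d+1)^{\rho-1}$ for large $d$. So a manifold $X$ attaining the maximum is some $X(k_1,\ldots,k_\rho)$ by Theorem \ref{dichotomy}, and it satisfies the first statement of Proposition \ref{alternative}. Thus
\[\log(-K_X)^d\le\sum_{l=1}^{s}(d-\kappa_l)\log(k_l+1)+\sum_{j=1}^\rho k_j\log(k_j+1)\le G+d\log(d+1).\]
Lemma \ref{optup} gives the upper bound.

2. The lower bound follows from Proposition \ref{lower} and Lemma \ref{optlow}, since $(d!)^{1/d}\sim d/e$. For the upper bound we show slightly more. Uniformly for all toric Fano manifolds $Y$ of Picard number $\rho$ and dimension {\em at most} $d$,
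\begin{equation}\label{atmost}
h^0(-K_Y)^{1/d}\le(1+o(1))\,e\,x_\rho(d).
\end{equation}
If $Y$ satisfies the first statement of Proposition \ref{alternative}, then $\log h^0(-K_Y)\le d+\rho+G$, and Lemma \ref{optup} applies. If it satisfies the second, then (\ref{atmost}) follows from (\ref{negl}).

3. Apply Lemma \ref{optlow} in dimension $d-1$ with Picard number $\rho-1$. The last inequality of Proposition \ref{lower} then gives
\[g(d,\rho)^d\ge\big((1-o(1))\,e\,x_{\rho-1}(d-1)\big)^{d-1}.\]
This is the lower bound, because $x_{\rho-1}(d-1)\sim x_{\rho-1}(d)$ and $x_{\rho-1}(d)^{1/d}\to1$.

For the upper bound it suffices by (\ref{aut}) to estimate $h^0(D_i)^{1/d}$. If $X$ is a bundle, use Proposition \ref{bundle}(3) and apply (\ref{atmost}) to the base, which has Picard number $\rho-1\ge2$. If $X$ is bundle-free, then Corollary \ref{free} gives
\[h^0(D_i)^{1/d}\le e\Big(\frac qd+1\Big)=O\big(\rho^3(d+1)^{\rho-3}\big).\]
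By (\ref{negl}) for $\rho-1$ this is $o(x_{\rho-1}(d))$.
\end{proof}

\section{Arbitrary Picard number}

When $\rho$ is comparable with $d$, Hadamard's inequality loses too much. We replace it by a volume estimate. Let $\chi(X)$ be the topological Euler characteristic of $X$, which equals the number of maximal cones of its fan.

\begin{theorem}\label{general}
\begin{enumerate}
\item[]
\item Every toric Fano manifold $X$ of dimension $d$ and Picard number $\rho$ satisfies
\[\delta(X)\le\rho\,\chi(X)\le\rho\binom{d+\rho}{\rho}.\]
\item If $d\to\infty$ and $\rho=o(d)$, then $\log\delta(d,\rho)\sim\rho\log(d/\rho)$.
\item For $d\ge3$ the largest degree of a $d$-dimensional toric Fano manifold is at least $3^{d^2/6}$ and at most $(2d)^d(27/4)^{d^2}$.
\end{enumerate}
\end{theorem}

The upper bounds come from the following lemma.

\begin{lemma}\label{height}
Let $X$ be a toric Fano manifold. On $P_{-K_X}$ we have $y_i\le\chi(X)$ for all $i$, and $y_1+\cdots+y_r\le\rho\,\chi(X)$.
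\end{lemma}

\begin{proof}
The facets of $Q:=\conv(v_1,\ldots,v_r)$ span the maximal cones of the fan, and these are unimodular. So $Q$ has normalised volume $\chi(X)$.

It is enough to check the inequalities at a vertex $m$ of $P_{-K_X}$. The affine function $1+\pro{m}{\cdot}$ vanishes on a facet $F$ of $Q$. It has the value $1$ at the origin and the value $y_i(m)$ at $v_i$. As $\conv(F,0)$ has normalised volume $1$, the simplex $\conv(F,v_i)\subseteq Q$ has normalised volume $y_i(m)$. Hence $y_i(m)\le\chi(X)$. Only $\rho$ of the numbers $y_i(m)$ are non-zero.
\end{proof}

\begin{remark}
Konstantis, Sabatini and Zoller \cite[\S6]{KSZ26} bound the size of a smooth reflexive polytope in terms of its dimension and its number of vertices, as an application of their work on monotone GKM spaces. Their bound is at least exponential in the number of vertices. The bound of Lemma \ref{height} is linear in it.
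\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
1. Combine Lemmas \ref{height} and \ref{simplex}. A maximal cone is given by $d$ of the $d+\rho$ generators, so $\chi(X)\le\binom{d+\rho}{\rho}$.

2. Put $\ell:=\log(d/\rho)$, which tends to infinity. By the first part,
\[\log\delta(d,\rho)\le\log\rho+\rho\log\frac{e(d+\rho)}{\rho}=(1+o(1))\,\rho\ell.\]
For the converse let $k:=\lfloor d/(\rho\ell)\rfloor$. Take $k_j:=k$ for $j<\rho$ and $k_\rho:=d-(\rho-1)k$. For large $d$ we have $k_\rho\ge k\ge1$, and $d_j\ge d(1-1/\ell)$ for all $j$. Proposition \ref{lower} gives
\[\log\delta(d,\rho)\ge(1-1/\ell)\,\rho\log k=(1-o(1))\,\rho\ell.\]

3. By \cite{Cas06} we have $\rho\le2d$. So the first part gives
\[\delta(X)\le2d\binom{3d}{d}\le2d\,(27/4)^d.\]
For the lower bound write $d=3\rho+b$ with $0\le b\le2$, and consider $X(3,\ldots,3,3+b)$ with $\rho$ entries. Here
\[d_1+\cdots+d_\rho=\tfrac32\rho(\rho+1)+b\rho\ge d^2/6.\]
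By Proposition \ref{lower} its degree is at least $3^{d^2/6}$.
\end{proof}

\begin{thebibliography}{KMM92}

\bibitem[BKN22]{BKN22} G. Balletti, A. M. Kasprzyk, B. Nill, {\em On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma {\bf 10} (2022), e109.

\bibitem[Bat82]{Bat82} V. V. Batyrev, {\em Boundedness of the degree of multidimensional toric Fano varieties}, Moscow Univ. Math. Bull. {\bf 37} (1982), 28--33.

\bibitem[Bat91]{Bat91} V. V. Batyrev, {\em On the classification of smooth projective toric varieties}, T\^ohoku Math. J. {\bf 43} (1991), 569--585.

\bibitem[BB17]{BB17} R. J. Berman, B. Berndtsson, {\em The volume of K\"ahler--Einstein Fano varieties and convex bodies}, J. reine angew. Math. {\bf 723} (2017), 127--152.

\bibitem[Cas03]{Cas03} C. Casagrande, {\em Contractible classes in toric varieties}, Math. Z. {\bf 243} (2003), 99--126.

\bibitem[Cas06]{Cas06} C. Casagrande, {\em The number of vertices of a Fano polytope}, Ann. Inst. Fourier {\bf 56} (2006), 121--130.

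\bibitem[Cox95]{Cox95} D. A. Cox, {\em The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. {\bf 4} (1995), 17--50.

\bibitem[CLS11]{CLS11} D. A. Cox, J. B. Little, H. K. Schenck, {\em Toric varieties}, Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem[Deb01]{Deb01} O. Debarre, {\em Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[Deb03]{Deb03} O. Debarre, {\em Fano varieties}, in: Higher dimensional varieties and rational points (Budapest, 2001), Bolyai Soc. Math. Stud. {\bf 12}, Springer, 2003, 93--132.

\bibitem[Dem70]{Dem70} M. Demazure, {\em Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 3} (1970), 507--588.

\bibitem[KMM92]{KMM92} J. Koll\'ar, Y. Miyaoka, S. Mori, {\em Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. {\bf 36} (1992), 765--779.

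\bibitem[KSZ26]{KSZ26} P. Konstantis, S. Sabatini, L. Zoller, {\em Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

\bibitem[Oda88]{Oda88} T. Oda, {\em Convex bodies and algebraic geometry}, Ergeb. Math. Grenzgeb. (3) {\bf 15}, Springer, 1988.

\bibitem[Rei83]{Rei83} M. Reid, {\em Decomposition of toric morphisms}, in: Arithmetic and geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 395--418.

\end{thebibliography}

\end{document}
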